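\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_2^n}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pw}[1]{\lfloor #1\rfloor_2}

\begin{document}

\title[The random Cayley graph on $\mathbb{F}_2^n$]{A short proof of the sharp bounds for the clique number of the random Cayley graph on $\mathbb{F}_2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mrazovi\'c proved that with high probability the clique number of the random Cayley graph on $\F$ lies between $\frac12 n\log n$ and $(1+o(1))n\log n$. He also showed that both constants are optimal, and that the clique and chromatic numbers are concentrated on one value for almost all $n$. We give a short, self-contained proof of all these results, with a sharper error term. It needs no regularity lemma, Fourier analysis, Kneser's theorem or Fre\u{\i}man isomorphisms. The required form of the Fre\u{\i}man--Ruzsa theorem is proved from scratch by a brief induction.
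\end{abstract}

\maketitle

\section{Introduction}

The largest clique of the Erd\H{o}s--R\'enyi graph $G(N,\frac12)$ typically has about $2\log N$ vertices (logarithms are to base $2$ throughout). By the work of Bollob\'as and Erd\H{o}s \cite{BE} and of Matula \cite{Mat}, for most $N$ its size can even be predicted exactly.

Random Cayley graphs can behave quite differently. Choose $A\subset\F$ uniformly among all subsets, and join distinct $x,y\in\F$ when $x+y\in A$. Write $\omega_n$ and $\chi_n$ for the clique and chromatic numbers of this graph. Green \cite{Gr} discovered that $\omega_n$ has order $n\log n$ rather than $n$, because of the cliques formed by subspaces. The sharp constants were found by Mrazovi\'c \cite{Mr}, whose main theorem is the following.

\begin{theorem}[Mrazovi\'c]\label{T:main}
For each fixed $\epsilon>0$, with high probability
$$\tfrac12 n\log n<\omega_n<(1+\epsilon)n\log n.$$
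\end{theorem}

He also showed that neither constant can be improved, and that for almost all $n$ both $\omega_n$ and $\chi_n$ can be predicted exactly.

\begin{theorem}[Mrazovi\'c]\label{T:optimal}
Fix $\epsilon>0$. Along one infinite sequence of values of $n$ we have $\omega_n<(\frac12+\epsilon)n\log n$ with high probability, and along another we have $\omega_n>n\log n$ with high probability.
\end{theorem}

\begin{theorem}[Mrazovi\'c]\label{T:onepoint}
As $n\to\infty$ in a suitable set of density $1$, with high probability
$$\omega_n=2^{\lfloor\log n+\log\log n\rfloor}\quad\text{and}\quad\chi_n=2^{n-\lfloor\log n+\log\log n\rfloor}.$$
\end{theorem}

The difficulty lies in the upper bound for $\omega_n$. Its proof in \cite{Mr} rests on four substantial results: Green's count of sets with small sumset \cite{Gr}, Even-Zohar's form of the Fre\u{\i}man--Ruzsa theorem \cite{EZ}, the arithmetic regularity lemma \cite{GrReg}, and Kneser's theorem. Later work has treated more general groups. Conlon, Fox, Pham and Yepremyan \cite{CFPY} bounded the clique number by $O(\log N\log\log N)$ in every group of order $N$. Alon and Pham \cite{AP} constructed small families of large subsets of sumsets in all finite abelian groups, and Li \cite{Li} found the leading constant for abelian groups of small rank. These results do not give the sharp constant for $\F$.

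In this paper we prove Theorems \ref{T:main}--\ref{T:onepoint} without any of the four results above. All three theorems follow from one slightly stronger statement. Let $\pw{x}$ be the largest power of $2$ not exceeding $x$, and put
$$L=n\log n+n\log\log n.$$

\begin{theorem}\label{T:sharp}
There is an absolute constant $C$ such that with high probability
$$\pw{L-2n}\leq\omega_n\leq\pw{L+Cn}.$$
Moreover, with high probability some subspace of size $\pw{L-2n}$ is a clique.
\end{theorem}

A set $X$ is a clique exactly when $(X+X)\setminus\{0\}\subset A$. In particular translates of cliques are cliques, so we may restrict attention to cliques containing $0$. Following \cite{Mr}, we write
\begin{equation}\label{E:split}
\PP(\omega_n\geq k)\leq P_{\mathrm{large}}(n)+P_{\mathrm{small}}(n).
\end{equation}
Here the two terms are the probabilities that there is a $k$-element clique $X\ni0$ with $|X+X|\geq100k$, and with $|X+X|<100k$, respectively. As in \cite{Gr,Mr}, we bound the first term by counting the sets $X$. As in \cite{Mr}, we bound the second by finding in $X+X$ a large set that belongs to a small family.

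The simplification comes from the fact that, in characteristic $2$, the sets $X\cup(X+z)$ and $X\cap(X+z)$ are both invariant under translation by $z$. We use this twice.
\begin{itemize}
\item If $z\in X+X$ has \emph{few} representations, then passing to $X\cup(X+z)$ lowers the doubling constant. This proves the Fre\u{\i}man--Ruzsa theorem in a few lines (Proposition~\ref{P:span}).
\item If $z$ has \emph{many} representations, then taking the union in one summand and the intersection in the other gives a large $z$-invariant subset of the sumset. Repeating this step replaces both the regularity lemma and Kneser's theorem (Proposition~\ref{P:periodic}).
\end{itemize}
The only other ingredient is a greedy selection (Lemma~\ref{L:greedy}). We indicate the origins of each argument where it appears.

Sections \ref{S:large} and \ref{S:small} treat sets of large and small doubling. Theorems \ref{T:sharp} and \ref{T:main} are proved in Sections \ref{S:upper} and \ref{S:lower}, and the other two theorems are deduced in Sections \ref{S:optimal} and \ref{S:onepoint}.

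\section{Notation}

We write $X+Y=\{x+y\colon x\in X,\ y\in Y\}$, and $\langle X\rangle$ for the linear span of $X$. The \emph{doubling constant} of $X$ is $|X+X|/|X|$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. In all estimates involving $n$ we assume that $n$ is sufficiently large.

Three trivial facts will be used without comment. A space $V$ has at most $|V|^d$ subspaces of dimension at most $d$, since each is spanned by a list of $d$ vectors. For any set $X$ we have $\sum_z|X\cap(X+z)|=|X|^2$, and the nonzero terms are those with $z\in X+X$. For any fixed set $F$ we have $\PP(F\setminus\{0\}\subset A)\leq2^{1-|F|}$.

\section{Sets of large doubling}\label{S:large}

We begin with the Fre\u{\i}man--Ruzsa theorem \cite{Ru} in $\F$. The statement below is not new. Green and Tao \cite{GT} and Konyagin \cite{Ko} obtained the bound $4^{K+o(K)}|X|$, and Even-Zohar \cite{EZ} found the optimal one, all by means of compressions. We have not found the following proof in the literature, although the inclusion at its centre is of a familiar kind (compare Katz and Koester \cite{KK}).

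\begin{proposition}\label{P:span}
If $0\in X\subset\F$ and $|X+X|=K|X|$, then $|\langle X\rangle|\leq4^{K-1}|X|$.
\end{proposition}

\begin{proof}
We use downward induction on $|X|$. If $K=1$, then $X+X=X$, so $X$ is a subspace and the claim holds. Suppose that $K>1$, and let $S=X+X$. By averaging over $S$, there is $z=a+b$, with $a,b\in X$, such that $|X\cap(X+z)|\leq|X|/K$. The set $X'=X\cup(X+z)$ has the same span as $X$, and $|X'|=g|X|$ where
$$1<2-1/K\leq g\leq2.$$

The set $a+X'=(a+X)\cup(b+X)$ lies in $S$ and is invariant under translation by $z$, so it lies in $S\cap(S+z)$. Since $X'+X'=S\cup(S+z)$, we get $|X'+X'|\leq2|S|-|X'|$. The lower bound on $g$ says that $2K\leq Kg+1$, and so the doubling constant of $X'$ satisfies
$$K'\leq\frac{2K}{g}-1\leq K-1+\frac1g.$$
By the induction hypothesis,
$$|\langle X\rangle|\leq4^{K'-1}g|X|\leq g\,4^{1/g-1}\cdot4^{K-1}|X|.$$
Finally, the convex function $4^{u-1}$ equals $u$ at $u=\frac12$ and at $u=1$, so it is at most $u$ in between. Taking $u=1/g$ gives $g\,4^{1/g-1}\leq1$.
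\end{proof}

Next we show that a few elements of $X$ confine all the others to a small set. This is a simple instance of the fingerprint method of Kleitman and Winston \cite{KW}. Small subsets of $X$ play a related role in \cite{Gr,CDM,Ne,AP}. For nonempty $T\subset\F$ define
$$D(T)=\{x\in\F\colon|(x+T)\cap(T+T)|\geq|T|/2\}.$$

\begin{lemma}\label{L:greedy}
Let $X\subset\F$ be nonempty and let $l=|X+X|$. There is a nonempty $T\subset X$ such that $|T|\leq2\sqrt l$, $X\subset D(T)$ and $|D(T)|\leq2l$.
\end{lemma}

\begin{proof}
Let $T$ be a largest subset of $X$ with $|T+T|\geq|T|^2/4$, and put $t=|T|$. Then $1\leq t\leq2\sqrt l$, and clearly $T\subset D(T)$. If $x\in X\setminus T$, then the sumset of $T\cup\{x\}$ is $(T+T)\cup(x+T)$, so by maximality
$$|(x+T)\setminus(T+T)|<\frac{(t+1)^2-t^2}{4}=\frac t2+\frac14.$$
The left side is an integer, hence at most $t/2$, and so $x\in D(T)$. The bound on $|D(T)|$ follows from
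\[
\frac t2|D(T)|\leq\sum_{x\in\F}|(x+T)\cap(T+T)|=t|T+T|\leq tl.\qedhere
\]
\end{proof}

These two facts are enough to count the sets of large doubling.

\begin{proposition}\label{P:count}
Let $\frac12n\log n\leq k\leq2n\log n$ and $l\geq100k$. There are at most $2^{l/2}$ sets $X\subset\F$ with $0\in X$, $|X|=k$ and $|X+X|=l$.
\end{proposition}

\begin{proof}
Put $K=l/k\geq100$ and $d=\min(n,\lfloor\log k+2K\rfloor)$. By Proposition~\ref{P:span}, each such $X$ spans a subspace $V$ of dimension at most $d$. We have
$$\frac{nd}{l}\leq\frac{n\log k}{100k}+\frac{2n}{k}\leq\frac1{50}+o(1)\leq\frac1{36},$$
where the $o(1)$ term depends only on $n$. Since $d\leq n$, it follows that $d\leq\sqrt l/6$.

We specify $X$ in three steps. There are at most $2^{nd}\leq2^{l/36}$ choices for $V$. There are then at most $|V|^{2\sqrt l}\leq2^{l/3}$ choices for the set $T\subset V$ given by Lemma~\ref{L:greedy}. Finally, the number of choices for $X\subset D(T)$ is at most
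$$\binom{2l}{k}\leq(2eK)^k\leq2^{Kk/10}=2^{l/10},$$
because $2eK\leq2^{K/10}$ for $K\geq100$. As $\frac1{36}+\frac13+\frac1{10}<\frac12$, the proposition follows.
\end{proof}

For $k$ in this range, the union bound now gives
\begin{equation}\label{E:large}
P_{\mathrm{large}}(n)\leq\sum_{l\geq100k}2^{l/2}\,2^{1-l}=o(1).
\end{equation}

\section{Sets of small doubling}\label{S:small}

By Proposition~\ref{P:span}, a set $X\ni0$ of bounded doubling is dense in its span. We show that $X+X$ then contains a large union of cosets of a subspace $H$ whose size tends to infinity. There are few such unions, and they will take the place of the family built in \cite{Mr} from the regularity lemma. The proof uses Kemperman's transform \cite{Ke}, a standard tool for inequalities of Kneser type. The density is squared at each step, as in Szemer\'edi's cube lemma \cite{Sz}.

\begin{proposition}\label{P:periodic}
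Let $V\leqslant\F$ be a subspace, let $\alpha>0$, and let $m$ be a positive integer. Suppose that $X\subset V$ satisfies $|X|\geq\alpha|V|$ and $|X|>2^{m-1}$. Then there are a subspace $H\leqslant V$ and a union $F$ of cosets of $H$ such that
$$F\subset X+X,\qquad|F|\geq2^m,\qquad|H|\geq\frac{\log|V|}{\log(4/\alpha)}.$$
\end{proposition}

\begin{proof}
Consider triples $(H,Y,Z)$ in which $H\leqslant V$ is a subspace, $Y,Z\subset V$ are unions of cosets of $H$, and
\begin{enumerate}
\item[(i)] $Y+Z\subset X+X$,
\item[(ii)] $|Y|+|Z|>2^m$,
\item[(iii)] $|Y|,|Z|\geq2|V|(\alpha/2)^{|H|}$.
\end{enumerate}
One such triple is $(\{0\},X,X)$. Choose one with $H$ as large as possible, labelled so that $|Y|\geq|Z|$. We claim that $Z$ is a single coset of $H$.

Suppose not. Then $|Z|\geq2|H|$, and so
$$\sum_{z\in V\setminus H}|Z\cap(Z+z)|=|Z|^2-|H||Z|\geq\tfrac12|Z|^2.$$
Hence some $z\in V\setminus H$ satisfies
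\begin{equation}\label{E:popular}
|Z\cap(Z+z)|\geq\frac{|Z|^2}{2|V|}\geq2|V|(\alpha/2)^{2|H|}.
\end{equation}
Each of the two pairs
$$\bigl(Y\cup(Y+z),\ Z\cap(Z+z)\bigr)\quad\text{and}\quad\bigl(Y\cap(Y+z),\ Z\cup(Z+z)\bigr)$$
has its sumset inside $Y+Z$, and consists of unions of cosets of $H'=H\cup(H+z)$. With $p=|Y\setminus(Y+z)|$ and $q=|Z\setminus(Z+z)|$, the sizes of these sets are
$$(|Y|+p,\ |Z|-q)\quad\text{and}\quad(|Y|-p,\ |Z|+q).$$
Take the first pair if $p\geq q$, and the second otherwise. The sum of the two sizes is at least $|Y|+|Z|$, and each size is at least $|Z|-q=|Z\cap(Z+z)|$. By \eqref{E:popular}, this pair satisfies (i)--(iii) with $H'$ in place of $H$. This contradicts the choice of $H$ and proves the claim.

It follows that $F=Y+Z$ is a translate of $Y$, and hence a union of cosets of $H$. Its size is a positive multiple of $|H|$, and exceeds $2^m-|H|$ by (ii). Since $|H|$ is a power of $2$, this forces $|F|\geq2^m$. Finally, (iii) with $|Z|=|H|$ gives $|V|\leq|H|(2/\alpha)^{|H|}\leq(4/\alpha)^{|H|}$.
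\end{proof}

\section{Proof of the upper bound}\label{S:upper}

Put $C_0=400\cdot4^{99}$ and $C=C_0+202$. Define $m$ by $2^{m-1}=\pw{L+Cn}$, and let $k=2^{m-1}+1$. We must show that $\PP(\omega_n\geq k)=o(1)$. Note that
$$\tfrac12n\log n\leq k\leq2n\log n\quad\text{and}\quad L+Cn<2^m\leq4n\log n.$$
In particular \eqref{E:large} applies, and $nm\leq L+2n$.

Suppose that $0\in X$, $|X|=k$ and $|X+X|<100k$. By Proposition~\ref{P:span}, the space $V=\langle X\rangle$ has at most $4^{99}k$ elements, so its dimension is at most $d=m+198$. Apply Proposition~\ref{P:periodic} with $\alpha=4^{-99}$. Since $|V|\geq k\geq n$, the resulting subspace $H$ has $|H|\geq(\log n)/200$, and therefore $|V|/|H|\leq C_0n$.

Thus $X+X$ contains a member of the following family $\mathcal F$. It consists of all sets $F$ with $|F|\geq2^m$ that are unions of cosets of $H$ in $V$, for some subspaces $H\leqslant V$ with $\dim V\leq d$ and $|V|/|H|\leq C_0n$. Choosing $V$, then $H$, and then the cosets, we see that $|\mathcal F|\leq2^{nd+d^2+C_0n}$. Since $nd\leq L+200n$ and $d^2+1\leq n$,
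$$P_{\mathrm{small}}(n)\leq|\mathcal F|\,2^{1-2^m}\leq2^{L+(C_0+201)n-(L+Cn)}=2^{-n}.$$
Together with \eqref{E:split} and \eqref{E:large}, this proves the upper bound in Theorem~\ref{T:sharp}. The upper bound in Theorem~\ref{T:main} follows, because $L+Cn=(1+o(1))n\log n$.

\section{Proof of the lower bound}\label{S:lower}

The argument here is Green's second moment computation \cite{Gr}, which we give in full. Now define $m$ by $2^m=\pw{L-2n}$. Then $2^m>\frac12n\log n$, that is, $nm>L-n$. Since $3m^2\leq n$, we get $m(n-3m)\geq L-2n\geq2^m$. The sequence $2^j/j$ is nondecreasing, so
\begin{equation}\label{E:range}
2^j\leq j(n-3m)\qquad(1\leq j\leq m).
\end{equation}

Let $M$ be the number of $m$-dimensional subspaces that are cliques, and let $H,H'$ be independent uniformly random $m$-dimensional subspaces. A given subspace is a clique with probability $2^{1-2^m}$, and $H$ and $H'$ share $|H\cap H'|-1$ nonzero elements. Hence
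$$\frac{\EE M^2}{(\EE M)^2}=\EE\,2^{|H\cap H'|-1}.$$
The space $H$ has at most $2^{mj}$ subspaces of dimension $j$, and each of them lies in $H'$ with probability
$$\prod_{i=0}^{j-1}\frac{2^m-2^i}{2^n-2^i}\leq2^{(m-n)j}.$$
So $\PP(\dim(H\cap H')=j)\leq2^{(2m-n)j}$. By Chebyshev's inequality and \eqref{E:range},
$$\PP(M=0)\leq\frac{\EE M^2}{(\EE M)^2}-1\leq\sum_{j=1}^m2^{2^j+(2m-n)j}\leq\sum_{j=1}^m2^{-mj}=o(1).$$
This completes the proof of Theorem~\ref{T:sharp}. Since $2^m>\frac12n\log n$, it also completes the proof of Theorem~\ref{T:main}.

\section{Optimality}\label{S:optimal}

\begin{proof}[Proof of Theorem~\ref{T:optimal}]
Take $n=2^s$, so that $L=n(s+\log s)$ and $2^in$ is a power of $2$ for every positive integer $i$.

If $s=2^i-2i$ with $i$ large, then $L+Cn\leq n(2^i-i+C)<2^in$. By Theorem~\ref{T:sharp}, with high probability $\omega_n\leq2^{i-1}n=(\frac12+o(1))n\log n$.

If $s=2^i-1$ with $i$ large, as in \cite{Mr}, then $L-2n\geq n(s+1)=2^in$. By Theorem~\ref{T:sharp}, with high probability $\omega_n\geq2^in>n\log n$.
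\end{proof}

\section{One-point concentration of the clique and chromatic numbers}\label{S:onepoint}

\begin{proof}[Proof of Theorem~\ref{T:onepoint}]
Call $n$ \emph{exceptional} if $n\log n<2^j\leq L+Cn$ for some integer $j$. This implies that $n\log n=(1+o(1))2^j$, and hence that $n=(1+o(1))2^j/j$. Each $j$ therefore accounts for $o(2^j/j)$ exceptional integers. The exceptional integers up to $x$ come from those $j$ with $2^j/j=O(x)$. Since $2^j/j$ grows geometrically, there are $o(x)$ of them.

Let $n$ be large and not exceptional, and put $w=\pw{n\log n}=2^{\lfloor\log n+\log\log n\rfloor}$. Then $\pw{L-2n}=\pw{L+Cn}=w$, so $\omega_n=w$ with high probability by Theorem~\ref{T:sharp}.

The chromatic number is deduced as in \cite{Mr}. The complement of our graph is the Cayley graph of $\F\setminus A$, which has the same distribution. So with high probability no independent set has more than $w$ elements, and some subspace of size $w$ is independent. The first property gives $\chi_n\geq2^n/w$. The second gives $\chi_n\leq2^n/w$, because the cosets of that subspace are independent sets that partition $\F$.
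\end{proof}

\end{document}
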